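\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CLR}{\mathrm{CLR}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\CO}{\mathrm{C}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\phib}{\overline{\phi}}
\newcommand{\psit}{\widetilde{\psi}}
\newcommand{\db}{\overline{\delta}}
\newcommand{\dt}{\widetilde{\delta}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Rht}{R^{\wedge}}
\newcommand{\jht}{\jmath^{\wedge}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

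\begin{document}

\title[Walks on rigged configurations]
{Littlewood--Richardson tableaux from walks\\ on rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kirillov, Schilling and Shimozono
that their map from Littlewood--Richardson tableaux to rigged
configurations is a statistic-preserving bijection. The quasi-particle
formula for the generalized Kostka polynomials $K_{\la R}(q)$ follows for
every partition $\la$ and every sequence of rectangles $R$. A rigged
configuration is written as an array of words in two letters, and the
removal of a box becomes a lattice walk governed by one local rule.
\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations come from the Bethe Ansatz. Kirillov and
Reshetikhin~\cite{KR} matched them with column-strict tableaux and so wrote
the Kostka polynomials as sums of products of $q$-binomial coefficients.
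The generalized Kostka polynomials $K_{\la R}(q)$ count
Littlewood--Richardson (LR) tableaux for a sequence of rectangles $R$
according to a generalized charge~\cite{SW,S}. A quasi-particle formula for
them was conjectured in~\cite{KS,SW}. Kirillov, Schilling and
Shimozono~\cite{KSS} proved it by means of a statistic-preserving bijection
between LR tableaux and rigged configurations.

The proof in ref.~\cite{KSS} is long. Bijectivity rests on a system of
inequalities for vacancy numbers. An extensive case analysis shows that two
box removal maps commute. From this an evacuation theorem, a transpose
theorem and an embedding theorem are derived. These are combined with earlier
results on the behavior of charge under transposition and embeddings to
reduce the statement about statistics to single boxes. Recently Lauda and
Panova~\cite{LP} reproved the bijectivity along the original recursion, and
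treated the grading for a special family with three equal rectangles. The
polynomial identity alone also follows from the theory of fusion products, by
work of Naoi~\cite{N} and of Di Francesco and Kedem~\cite{DFK}; that route
gives no bijection.

Here the whole theorem is proven directly, for the same bijection. We regard
strings as steps to the east and vacancies as steps to the south. The
definition of the vacancy numbers then becomes a local equation, symmetric in
the two kinds of steps, and box removal becomes a walk. This has three
consequences. The commutation of the two removal maps comes down to a single
picture. Surjectivity follows by counting. Finally, each local term in the
definition of charge is a second difference of the statistic on rigged
configurations, so that the charge telescopes. The evacuation, transpose and
embedding theorems are not needed, and we do not reprove them. No result
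of~\cite{KSS} is assumed, and of the charge only the definition is used. The
remaining input is classical tableau theory.

Several ingredients have precedents. The idea of comparing two commuting
removal maps with jeu de taquin is that of~\cite{KSS}, and parts 1 and 2 of
Lemma~\ref{commute} extend \cite[Lemma 3.13]{KSS} to partly removed
rectangles. The symmetry between strings and vacancies underlies the
transpose map of~\cite{KS}, and the lattice path of a box removal occurs in
\cite[Appendix B]{KSS}. Theorem~\ref{switch} corresponds to
\cite[Lemma 8.5]{KSS}, and Lemma~\ref{first diff} for a single column is in
\cite[Section 9]{KSS}. The recurrence~\eqref{M rec} is well known in this
subject; see \cite{K} and \cite[Section 8]{SW}. A relation between energy
functions and the numbers $Q_n(\nu^{(k)})$, close to Lemma~\ref{second diff},
was obtained by Sakamoto~\cite{Sa} on the basis of~\cite{KSS}.

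Section~\ref{sec def} contains the definitions and the statement of the
theorem. Arrays and walks are introduced in Section~\ref{sec walks}, where
the commutation lemma is proven. The bijection is constructed in
Section~\ref{sec bij}. Section~\ref{sec switch} treats the reordering of the
rectangles and Section~\ref{sec stat} the statistics. Appendix~\ref{app}
reconciles two ways of labeling LR tableaux.

\section{Generalized Kostka polynomials and their quasi-particle form}
\label{sec def}

In this section the two sets and their statistics are defined, in the
conventions of~\cite{KSS}, and the main result is stated as
Theorem~\ref{main}.

\subsection{Littlewood--Richardson tableaux}\label{sec LR}

A cell is a pair $(n,k)$ of positive integers, drawn in row $n$ and column
$k$ as in a matrix. Write $x\ge y$ if $x$ lies weakly southeast of $y$.
Partitions are identified with their diagrams. For a possibly skew tableau
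$T$, let $\PP(T)$ and $\QQ(T)$ be the Schensted insertion and recording
tableaux of its row-reading word. Standard tableaux that differ by a shift of
all entries are identified.

Let $R=(R_1,\dots,R_L)$, where $R_j$ is a rectangle with $\mu_j$ rows and
$\eta_j$ columns. The cell $(\mu_j,\eta_j)$ is called its corner. Cut
$[1,|R|]$ into successive intervals $I_1,\dots,I_L$ of sizes
$|R_1|,\dots,|R_L|$. For a rectangle $A$, let $\CW(A)$ be the standard
tableau of shape $A$ numbered down the columns, from the first column to the
last. The set $\CLR(\la;R)$ of LR tableaux consists of the standard tableaux
$T$ of shape $\la$ with $\PP(T|_{I_j})=\CW(R_j)$ for all $j$.

For $1\le p<L$ put $T_p=T|_{I_p\cup I_{p+1}}$. Let $d_p(T)$ be the number of
cells of $\PP(T_p)$ strictly east of column $\max(\eta_p,\eta_{p+1})$. Let
$\tau_pR$ be $R$ with $R_p$ and $R_{p+1}$ exchanged. Then $\tau_pT$ is defined
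as the element of $\CLR(\la;\tau_pR)$ that agrees with $T$ outside
$I_p\cup I_{p+1}$ and satisfies
\begin{equation*}
 \QQ((\tau_pT)_p)=\QQ(T_p).
\end{equation*}
There is at most one such element: a product of two rectangular Schur
functions is multiplicity-free, so $\PP((\tau_pT)_p)$ is determined by its
shape. That it exists, and that the $\tau_p$ generate an action of the
symmetric group $\mathfrak{S}_L$, is shown in~\cite{S} and will follow again
from Theorem~\ref{switch}. The charge \cite[(2.1)]{S} and the generalized
Kostka polynomial are
\begin{equation}\label{charge}
 c_R(T)=\frac1{L!}\sum_{w\in\mathfrak{S}_L}\sum_{p=1}^{L-1}(L-p)\,d_p(wT),
 \qquad
 K_{\la R}(q)=\sum_{T\in\CLR(\la;R)}q^{c_R(T)}.
\end{equation}
In~\cite{S} these definitions are phrased for column-strict tableaux; see
Appendix~\ref{app}.

We use the following classical facts.
\begin{enumerate}
\item[(T1)] \emph{The LR rule} \cite[Section A1.3]{F}. The number of standard
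tableaux $S$ of shape $\la/\kappa$ with $\PP(S)=\CW(A)$ is the coefficient of
$s_\la$ in $s_\kappa s_A$.
\item[(T2)] \emph{Growth diagrams} \cite[Section A1.2]{F}. Let $\la^{ij}$, for
$0\le i\le a$ and $0\le j\le b$, be partitions such that raising either index
by one removes one cell. Suppose that $\la^{i+1,j}\ne\la^{i,j+1}$ unless
$\la^{ij}/\la^{i+1,j+1}$ is a domino. Let $S^j$ be the skew standard tableau
given by the chain $\la^{aj}\subset\dots\subset\la^{0j}$. Then $S^j$ arises
from $S^{j+1}$ by the outward jeu de taquin slide into the cell
$\la^{0j}/\la^{0,j+1}$. In particular $\PP(S^j)=\PP(S^{j+1})$.
\item[(T3)] \emph{Dual equivalence} \cite[Section 2]{H}. If two standard
tableaux of the same partition shape are slid outward into the same sequence
of cells, the results have the same shape and the same $\QQ$-tableau.
\item[(T4)] Let $s_{n,k}$ be the Schur function of the rectangle with corner
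$(n,k)$, equal to $1$ if $nk=0$. Then for $n,k\ge1$
\begin{equation*}
 s_{n,k}^2=s_{n,k-1}\,s_{n,k+1}+s_{n-1,k}\,s_{n+1,k}.
\end{equation*}
This identity of Kirillov~\cite{K} is the Desnanot--Jacobi identity for the
Jacobi--Trudi determinant of $s_{n+1,k}$.
\end{enumerate}

\subsection{Rigged configurations}

Let $\nu=(\nu^{(1)},\nu^{(2)},\dots)$ be a sequence of partitions, almost all
empty, and put $\nu^{(0)}=\emptyset$. Their parts are called strings. Let
$m_n(\nu^{(k)})$ be the number of strings of length $n$ in $\nu^{(k)}$, let
$\alpha^{(k)}_n$ be the number of length at least $n$, and put
$Q_n(\nu^{(k)})=\alpha^{(k)}_1+\dots+\alpha^{(k)}_n$. The vacancy numbers are
\begin{equation}\label{vacancy}
 P^{(k)}_n(\nu)=Q_n(\nu^{(k-1)})-2Q_n(\nu^{(k)})+Q_n(\nu^{(k+1)})
 +\sum_{j:\,\eta_j=k}\min(n,\mu_j).
\end{equation}
The set $\CO(\la^t;R^t)$ of admissible configurations consists of the $\nu$
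with $P^{(k)}_n(\nu)\ge0$ for all $k,n\ge1$ and
\begin{equation}\label{size}
 |\nu^{(k)}|=\sum_{i>k}\la^t_i-\sum_{j=1}^L\mu_j\max(\eta_j-k,0)
 \qquad\text{for all $k\ge0$.}
\end{equation}
For $k=0$ this says $|\la|=|R|$. A rigging $J$ gives the strings of length
$n$ in $\nu^{(k)}$ a multiset of integer labels from $[0,P^{(k)}_n(\nu)]$, one
for each string. The pairs $(\nu,J)$ form the set $\RC(\la^t;R^t)$. A string
is singular if its label equals its vacancy number. The involution $\theta$
replaces each label $r$ by $P^{(k)}_n(\nu)-r$. With $|J|$ the sum of all
labels, put
\begin{equation*}
 cc(\nu)=\sum_{k,n\ge1}\alpha^{(k)}_n(\alpha^{(k)}_n-\alpha^{(k+1)}_n),
 \qquad cc(\nu,J)=cc(\nu)+|J|.
\end{equation*}

The bijection of~\cite{KSS} is specified by two operations. That they are
well defined will be part of what we prove.

Suppose $\eta_L=1$, and let $\Rb$ be $R$ with one cell removed from $R_L$. Put
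$\ell^{(0)}=\mu_L$. For $k=1,2,\dots$ select a singular string of $\nu^{(k)}$
of least length $\ell^{(k)}\ge\ell^{(k-1)}$, and stop at the first $k$ for
which there is none. The map $\db$ shortens the selected strings by one, makes
them singular again, and keeps all other labels. It also removes a cell from
column $k$ of $\la$.

Suppose $\eta_L>1$, and let $\Rht$ be $R$ with the last column of $R_L$ split
off as a new last rectangle. The map $\jht$ adds a singular string of length
$\mu_L$ to each of $\nu^{(1)},\dots,\nu^{(\eta_L-1)}$.

\begin{thm}[{\cite[Definition-Proposition 4.1 and Theorem 9.1]{KSS}}]
\label{main}
There is exactly one family of bijections
$\phib_R:\CLR(\la;R)\to\RC(\la^t;R^t)$ with
\begin{equation}\label{recursion}
 \phib_{\Rb}(T^-)=\db(\phib_R(T))\ \text{ if $\eta_L=1$},\qquad
 \phib_{\Rht}(T)=\jht(\phib_R(T))\ \text{ if $\eta_L>1$},
\end{equation}
where $T^-$ is $T$ without its largest entry. It satisfies
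\begin{equation}\label{stat}
 c_R(T)=cc(\theta(\phib_R(T))).
\end{equation}
\end{thm}

Summing over the riggings of each configuration gives the following.

\begin{thm}[Quasi-particle representation {\cite[Theorem 2.10]{KSS}}]
For $|\la|=|R|$,
\begin{equation*}
 K_{\la R}(q)=\sum_{\nu\in\CO(\la^t;R^t)}q^{cc(\nu)}\prod_{k,n\ge1}
 \qbin{P^{(k)}_n(\nu)+m_n(\nu^{(k)})}{m_n(\nu^{(k)})}_q .
\end{equation*}
\end{thm}

\section{Maps on arrays of words}\label{sec walks}

In this section rigged configurations are rewritten as arrays. Two maps
$\db_u$ and $\dt_u$ are attached to every cell $u$, and they are shown to
commute.

\subsection{Arrays}

We use the vectors $\ee=(0,1)$ (east) and $\so=(1,0)$ (south) as letters. If
$d$ is one of them, $\bar d$ is the other. For a word $W$, let $|W|$ be its
length and $|W|_d$ its number of letters $d$.

An \emph{array} $X$ assigns a word $X_x$ in $\ee,\so$ to each cell $x$. We
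require that there be finitely many letters $\ee$ in all, that $X_{(n,k)}$ be
empty outside finitely many columns, and that $X_{(n,k)}$ be independent of
$n$ for large $n$. If $x$ is not a cell, $X_x$ is taken to be empty. The
\emph{configuration} $\nu$ and the \emph{shape} $\la$ of $X$ are defined by
\begin{equation*}
 m_n(\nu^{(k)})=|X_{(n,k)}|_\ee,\qquad
 \la^t_k-\la^t_{k+1}=\lim_{n\to\infty}|X_{(n,k)}|_\so .
\end{equation*}
For a rectangle $A$ with corner $(\mu,\eta)$ write
$Q_A(X)=Q_\mu(\nu^{(\eta)})$.

Let $D$ be a finite multiset of cells, in which $x$ has multiplicity $D(x)$.
Define two functions on cells:
\begin{align*}
 \La_X(x)&=\sum_{d\in\{\ee,\so\}}
   \bigl(2|X_x|_d-|X_{x-d}|_d-|X_{x+d}|_d\bigr),\\
 \La_D(x)&=D(x)-D(x+\ee)-D(x+\so)+D(x+\ee+\so).
\end{align*}
Say that $X$ has \emph{type} $D$ if $\La_X=\La_D$. We write $\uplus$ for the
union of multisets, and regard a sequence of rectangles as the union of its
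diagrams. The function $\La_D$ is additive in $D$. A rectangle contributes $1$
at its corner and $0$ elsewhere. A partition diagram that does not contain $u$
contributes $0$ at every $x\ge u$. A single cell $u$ contributes
\begin{equation*}
 \La_u=[u]-[u-\ee]-[u-\so]+[u-\ee-\so],
\end{equation*}
where $[y]$ is the indicator function of $y$, and is zero if $y$ is not a
cell.

The one estimate that we need is immediate from the definition of $\La_X$:
\begin{equation}\label{local}
\begin{gathered}
 2|X_x|\ge\La_X(x),\ \text{ and if equality holds then}\\
 \text{$X_{x-d}$ and $X_{x+d}$ contain no letter $d$, for $d=\ee$ and $d=\so$.}
\end{gathered}
\end{equation}

\begin{lem}\label{dictionary}
An array $X$ with configuration $\nu$ has type $R$ if and only if
$|X_{(n,k)}|_\so=P^{(k)}_n(\nu)$ for all $n,k\ge1$. Labeling each letter $\ee$
by the number of letters $\so$ to its left identifies the arrays of type $R$
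and shape $\la$ with $\RC(\la^t;R^t)$.
\end{lem}

\begin{proof}
By~\eqref{vacancy},
\begin{equation*}
 2P^{(k)}_n-P^{(k)}_{n-1}-P^{(k)}_{n+1}
 =m_n(\nu^{(k-1)})-2m_n(\nu^{(k)})+m_n(\nu^{(k+1)})+\La_R(n,k).
\end{equation*}
The condition $\La_X=\La_R$ is the same equation with $|X_{(n,k)}|_\so$ in
place of $P^{(k)}_n$. A sequence that vanishes at $n=0$ and is eventually
constant is determined by its second differences. This proves the first
claim.

An array of type $R$ thus has shape $\la$ exactly when
$\la^t_k-\la^t_{k+1}=\lim_nP^{(k)}_n$ for all $k\ge1$. This says that the two
sides of~\eqref{size} have the same second differences in $k$. Both sides
vanish for large $k$, so it is equivalent to~\eqref{size}. Finally, words with
$m$ letters $\ee$ and $P$ letters $\so$ correspond to multisets of $m$ labels
from $[0,P]$.
\end{proof}

\begin{lem}\label{one}
The only array of empty type is the empty array. An array whose type is a
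single rectangle $A$ has no letter $\ee$ and has shape $A$.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{size}. Let $A$ have width $\eta$.
By~\eqref{vacancy}, $\sum_kP^{(k)}_1=1-\alpha^{(1)}_1\le1$ and
$\sum_kkP^{(k)}_1=\eta$. As the $P^{(k)}_1$ are nonnegative integers,
$P^{(k)}_1=\delta_{k\eta}$. Hence $\alpha^{(k)}_1$ is linear in $k$, and so it
is zero. Now~\eqref{size} gives the shape.
\end{proof}

\subsection{Walks}

Place a token on a cell $x$ whose word is nonempty. A \emph{right step} is
the following move.
\begin{quote}
Delete the last letter $d$ of $X_x$, attach $d$ to the right end of
$X_{x-\bar d}$, and move the token to $x+d$.
\end{quote}
If $x-\bar d$ is not a cell, the letter is discarded. A \emph{left step} is
defined in the same way with the first letter of $X_x$ and the left end of
$X_{x-\bar d}$.

A step does not change the shape. A letter $d$ at $y$ contributes
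$2[y]-[y-d]-[y+d]$ to $\La_X$. Subtracting this expression for $y=x$ from
that for $y=x-\bar d$ shows that
\begin{equation}\label{step}
 \text{a step from $x$ to $x+d$ adds $\La_{x+d}-\La_x$ to $\La_X$.}
\end{equation}
(For a discarded letter the three indicator functions at $y=x-\bar d$ vanish.)
In other words, type $D\uplus x$ becomes type $D\uplus(x+d)$.

An east step from $(n,k)$ lowers $\alpha^{(k)}_n$ by one and changes no other
$\alpha$. A south step does not change $\nu$. So $Q_A$ drops by one at each
east step from a cell in the last column of $A$, and is otherwise constant.

The \emph{right walk} from $u$ places a token on $u$ and makes right steps
forever. It is \emph{defined} if the token never meets an empty word. Letters
are attached only to cells that the token cannot visit later. Hence the path
is found by following the last letters of the original array. Each word loses
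at most one letter, and afterwards gains at most one. The path eventually runs
south in some column, its \emph{exit column}. The resulting array is denoted
$\db_uX$. The left walk and $\dt_uX$ are defined likewise, and the next lemma
holds for them too, by reversal of all words.

\begin{ex}
Let $R$ consist of four single cells, $\la=(2,2)$ and $\nu^{(1)}=(2)$. The
right walk from $(1,1)$ goes south, east, and then south forever:
\begin{equation*}
 X=\begin{matrix}\so\so&\so\\ \ee&\so\so\\ \emptyset&\so\so\\
   \vdots&\vdots\end{matrix}
 \qquad\qquad
 \db_{(1,1)}X=\begin{matrix}\so\ee&\so\\ \so&\so\\ \so&\so\\
   \vdots&\vdots\end{matrix}
\end{equation*}
The result has shape $(2,1)$ and one string, of length $1$ and label $1$.
\end{ex}

\begin{lem}\label{walk}
In parts 1 and 2 let $X$ have type $D\uplus u$.
\begin{enumerate}
\item If $\La_D(x)\ge0$ for all $x\ge u$, then $\db_uX$ is defined.
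\item If $\db_uX$ is defined, it has type $D$, and its shape is that of $X$
less one cell in the exit column. Moreover $X$ is determined by $u$,
$\db_uX$ and $\shape(X)$.
\item Let $Y$ have type $R$, and let the partition $\la$ be $\shape(Y)$ plus
one cell. Then $Y=\db_{(1,1)}X$ for some $X$ of type $R\uplus(1,1)$ and shape
$\la$.
\end{enumerate}
\end{lem}

\begin{proof}
When the token is at $x$ the type is $D\uplus x$. In part 1 we have
$\La_{D\uplus x}(x)\ge1$, so the word at $x$ is nonempty by~\eqref{local}.

As $x$ recedes, $\La_x$ tends to zero pointwise, so $\db_uX$ has type $D$. Let
$k$ be the exit column. In all rows $i\ge n$, for $n$ large, the walk just
moves one $\so$ from $(i,k)$ to $(i,k-1)$. This lowers $\la^t_k$ by one.
Undoing these moves recovers the array at the time when the token was at
$(n,k)$. The earlier steps can then be undone one at a time. Indeed, the
direction of a step that has just ended at $y$ is the last letter of the word
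at $y-\ee-\so$, unless $y$ is in the first row or column, where only one
direction is possible. This proves part 2.

For part 3 apply this backward procedure to $Y$, where $k$ is the column of
the added cell. If $k>1$, column $k-1$ of $\shape(Y)$ is longer than column
$k$, so the required letters $\so$ at $(i,k-1)$ are present. By~\eqref{step}
the type is $R\uplus y$ when the token is at $y$. If $y-\ee-\so$ is a cell,
then $\La_{R\uplus y}\ge1$ there, so its word is nonempty. The procedure
therefore continues until the token reaches $(1,1)$.
\end{proof}

\subsection{Commutation of right and left walks}

\begin{lem}\label{commute}
Let $D$ be the union of a sequence of rectangles $R$, a partition diagram not
containing $u$, and a partition diagram not containing $v$. Let $X$ have type
$D\uplus u\uplus v$, and suppose that $\Xb=\db_uX$ and $\Xt=\dt_vX$ are
defined. Then:
\begin{enumerate}
\item $\dt_v\Xb$ and $\db_u\Xt$ are defined and are the same array $Y$.
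\item $\shape(\Xb)\ne\shape(\Xt)$ unless $\shape(X)/\shape(Y)$ is a domino.
\item $Q_A(X)-Q_A(\Xb)=Q_A(\Xt)-Q_A(Y)$ for every rectangle $A$ of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 3 says that the right token makes equally many east steps from the last
column of $A$ whether it walks first or second. We prove the three parts
together by induction on the number of east steps in the right walk on $X$.

The two tokens work at opposite ends of the words. Therefore:
\begin{itemize}
\item[$(*)$] Suppose that a run of right steps and a run of left steps are
both possible on a given array, and that no word of length one loses its
letter to both. Then either run can follow the other, along its original
path, and the two orders give the same array.
\end{itemize}
Call $x$ a \emph{collision} if it lies on both paths in $X$ and $|X_x|=1$. If
there is no collision, $(*)$ gives parts 1 and 3. It also gives part 2,
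because two walks with the same exit column remove a vertical domino.

Otherwise let $x$ be the first collision. By $(*)$, in either order of the
walks we may begin by bringing both tokens to $x$, and this leads to the same
array. It changes neither the shape nor the words at cells $\ge x$. So assume
$u=v=x$.

Let $X_x=d$ and $f=\bar d$. Put $z_i=x+if$, and let $j\ge1$ be least such that
$X_{z_j}$ is nonempty, with $j=\infty$ if there is none. For $0\le i<j$ the
type of $X$ gives
\begin{equation*}
 \La_X(z_i)=\La_R(z_i)+2\delta_{i0}=\La_R(z_i)+2|X_{z_i}|.
\end{equation*}
As $\La_R\ge0$, equality holds in~\eqref{local} at these $z_i$, and none of
them is the corner of a rectangle of $R$. Hence the words at $z_i\pm d$ for
$0\le i<j$ are powers of $f$, and the words at $z_{-1}$ and $z_j$ are powers
of $d$. For $d=\so$ and $j=3$ the picture is as follows, with $X_x$ boxed and
stars denoting unspecified powers:
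\begin{equation*}
\begin{matrix}
        & \ee^*       & \ee^*     & \ee^*     &       \\
 \so^*  & \boxed{\so} & \emptyset & \emptyset & \so^* \\
        & \ee^*       & \ee^*     & \ee^*     & y
\end{matrix}
\end{equation*}

Whichever token walks first takes the route $df^j$ to $y=z_j+d$. It moves the
letter $d$ from $x$ to $z_{-1}$, and then one $f$ from $z_i+d$ to $z_i$ for
each $0\le i<j$. The other token now finds the word $f$ at each of these
$z_i$, and takes the route $f^jd$ to $y$. It moves these letters on to
$z_i-d$, and then one $d$ from $z_j$ to $z_{j-1}$. Each letter is taken from,
and attached to, a word that is at that moment a power of the same letter. So
it makes no difference which ends are used, and the outcome is the same for
both orders.

The two routes contain equally many east steps from the last column of $A$.
Indeed, for $0\le i<j$ the cell $z_i$ is not the corner of $A$, so $z_i$
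belongs to that column of $A$ if and only if $z_i+\so$ does. If $d=\so$, the
east steps of the two routes start at the cells $z_i+\so$ and $z_i$
respectively. If $d=\ee$, then $z_{i+1}=z_i+\so$ and they start at $z_0$ and
$z_j$. (For $j=\infty$ the second step is absent, and no $z_i$ is in the last
column of $A$.)

Suppose $j$ is finite. By $(*)$ the second token may travel to $y$ before the
first one leaves $y$. In both orders we then have the same array, of type
$D\uplus y\uplus y$, with the original shape and the original words at cells
$\ge y$. The cell $y$ lies on both original paths. So both walks from $y$ are
defined, and the right one has fewer east steps than before. The induction
hypothesis finishes this case.

Suppose $j=\infty$. Then the two routes are the entire walks, so parts 1 and 3
are proven, and $f=\so$. If $x$ is in column $k$, the first token exits in
column $k+1$ and the second in column $k$. The words below $x$ are empty, so
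columns $k$ and $k+1$ of $\shape(X)$ have equal length. The two removed cells
form a horizontal domino.
\end{proof}

\section{The bijection}\label{sec bij}

\subsection{Definition}

Let $X$ have type $R$ and let $A$ be one of the rectangles. To \emph{remove}
$A$, perform right walks from the cells of $A$, in decreasing order of their
entries in $\CW(A)$. The unused cells of $A$ always form a partition diagram,
so all these walks are defined by Lemma~\ref{walk}. Denote the result by
$X/A$. The shapes passed through form a chain, that is, a skew standard
tableau.

Removing $R_L,\dots,R_1$ in turn leads to the empty array and produces a
standard tableau $\psi_R(X)$ of the same shape as $X$. The same procedure with
left walks produces a tableau $\psit_R(X)$. Both maps are injective by part 2
of Lemma~\ref{walk}. For a single rectangle $A$ every walk goes straight
south by Lemma~\ref{one}, so that
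\begin{equation}\label{psi one}
 \psi_{(A)}(X)=\CW(A).
\end{equation}

\begin{lem}\label{grid}
Let $X$ have type $(R',R'')$, the concatenation of two sequences of
rectangles. Suppose that removing $R''$ from $X$ by right walks gives the array
$Y$ and the skew tableau $S$. Suppose that removing $R'$ from $X$ by left walks
gives the array $Z$ and the skew tableau $U$. Then:
\begin{enumerate}
\item $S$ arises from $\psi_{R''}(Z)$ by outward slides into the cells of
$U$, in increasing order. In particular $\PP(S)=\psi_{R''}(Z)$.
\item $\PP(U)=\psit_{R'}(Y)$.
\item If $R''=(A,B)$, then $Q_A(X)-Q_A(X/B)=Q_A(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_1,\dots,u_a$ and $v_1,\dots,v_b$ be the starting cells of the right and
of the left walks. Put $X^{00}=X$. We want arrays with
\begin{equation*}
 X^{ij}=\db_{u_i}X^{i-1,j}\quad(i\ge1),\qquad
 X^{ij}=\dt_{v_j}X^{i,j-1}\quad(j\ge1).
\end{equation*}
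The $X^{i0}$ and $X^{0j}$ are given, and Lemma~\ref{commute} supplies the
others one square at a time. The two partition diagrams in that lemma are the
unused parts of the two rectangles being removed. We have $X^{a0}=Y$ and
$X^{0b}=Z$, and $X^{ab}$ is empty. By part 2 of Lemma~\ref{commute} the shapes
satisfy the hypothesis of (T2). Applying (T2) in the two directions gives
parts 1 and 2.

If $R''=(A,B)$, then $A$ is intact in all squares with $i\le|B|$. Summing part
3 of Lemma~\ref{commute} over them gives
$Q_A(X)-Q_A(X/B)=Q_A(Z)-Q_A(Z/B)$. The last term is zero by Lemma~\ref{one}.
\end{proof}

\begin{prop}\label{bijection}
The map $\psi_R$ is a bijection from $\RC(\la^t;R^t)$ onto $\CLR(\la;R)$.
\end{prop}

\begin{proof}
Removing $A$ sends an array of type $(R,A)$ to a pair $(Y,S)$. Here $Y$ has
type $R$, and $S$ is a skew standard tableau with inner shape $\shape(Y)$. By
Lemma~\ref{grid} and~\eqref{psi one}, $\PP(S)=\CW(A)$. The map is injective by
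Lemma~\ref{walk}. By induction on the number of rectangles it suffices to
show that every such pair occurs.

Put $M_R=\sum_Xs_{\shape(X)}$, summed over the finitely many arrays of type
$R$. By (T1) the injection gives
\begin{equation}\label{ineq}
 M_{(R,A)}\le M_R\,s_A
\end{equation}
coefficientwise in the Schur basis, and we must prove equality. Call $A$
\emph{good} if equality holds for every $R$. A single cell is good by part 3
of Lemma~\ref{walk}.

Let $A$ be good, with corner $c$. Let $A_{\pm d}$ be the rectangle with corner
$c\pm d$, taken to be empty if this is not a cell. In an array of type
$(R,A,A)$ the word at $c$ is nonempty by~\eqref{local}. Deleting its last
letter $d$ keeps the shape and gives an array of type $(R,A_{+d},A_{-d})$.
Attaching $d$ again is the inverse operation. Hence
\begin{equation}\label{M rec}
 M_{(R,A,A)}=\sum_{d\in\{\ee,\so\}}M_{(R,A_{+d},A_{-d})}.
\end{equation}
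The left side is $M_Rs_A^2$ because $A$ is good. Using~\eqref{ineq} twice and
then (T4), we get
\begin{equation*}
 M_R\,s_A^2\le\sum_dM_{(R,A_{+d})}\,s_{A_{-d}}
 \le\sum_dM_R\,s_{A_{+d}}\,s_{A_{-d}}=M_R\,s_A^2 .
\end{equation*}
So the second inequality is an equality for each $d$. Cancelling $s_{A_{-d}}$
shows that $A_{+\ee}$ and $A_{+\so}$ are good. Thus every rectangle is good.
\end{proof}

\subsection{The recursion for $\phib_R$}

Put $\phib_R=\psi_R^{-1}$. We verify~\eqref{recursion}, writing
$(\mu,\eta)$ for the corner of $R_L$.

Let $\eta=1$. The word $X_{(n,k)}$ ends in $\ee$ exactly when $\nu^{(k)}$ has a
singular string of length $n$. So the right walk from $(\mu,1)$ descends
column $k$ from row $\ell^{(k-1)}$ to row $\ell^{(k)}$ and turns east there,
and it exits in the column where the selection stops. It shortens the selected
strings by one and leaves them singular. No other label changes, since only
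right ends of words are touched. Thus $\db=\db_{(\mu,1)}$, which is the first
walk in the computation of $\psi_R$. This gives the first relation.

Let $\eta>1$. For an array $Y$ let $Y^{[i]}$ be obtained by attaching $\ee$ on
the right at $(i,1),\dots,(i,\eta-1)$, and put $Y^{[0]}=Y$. Passing from $X$
to $X^{[\mu]}$ adds $[(\mu,1)]+[(\mu,\eta-1)]-[(\mu,\eta)]$ to $\La_X$. So if
$X$ has type $R$, then $X^{[\mu]}$ has type $\Rht$ and equals $\jht(X)$. A
token starting at $(i,1)$ in $Y^{[i]}$ lifts the attached letters by one row
and arrives at $(i,\eta)$. It does not touch their new cells again. Therefore
\begin{equation*}
 \db_{(i,1)}(Y^{[i]})=(\db_{(i,\eta)}Y)^{[i-1]}.
\end{equation*}
Apply this for $i=\mu,\dots,1$. In their first $\mu$ walks, the computations
of $\psi_{\Rht}(\jht(X))$ and $\psi_R(X)$ pass through the same shapes and
reach the same array. After that they coincide. This gives the second
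relation.

The maps $\db$ and $\jht$ are injective, and the operations $R\mapsto\Rb$ and
$R\mapsto\Rht$ reduce any $R$ to the empty sequence. So~\eqref{recursion}
determines the family. This proves the first assertion of
Theorem~\ref{main}.

\section{Reordering the rectangles}\label{sec switch}

The type of an array does not depend on the order of the rectangles. A single
array therefore gives an LR tableau for every order. These turn out to be the
tableaux $wT$ in~\eqref{charge}.

\begin{thm}\label{switch}
Let $X$ have type $R$. Then $(X/A)/B=(X/B)/A$ for any two members $A,B$ of
$R$, and $\psi_{\tau_pR}(X)=\tau_p\psi_R(X)$ for $1\le p<L$.
\end{thm}

\begin{proof}
The computations of $\psi_R(X)$ and $\psi_{\tau_pR}(X)$ both begin by removing
$R_L,\dots,R_{p+2}$. So for both claims we may assume $R=(R',A,B)$ and
$p=L-1$. Apply Lemma~\ref{grid} once with $R''=(A,B)$ and once with
$R''=(B,A)$. The array $Z$ and the tableau $U$ are the same both times. By
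part 2 and the injectivity of $\psit_{R'}$, so is $Y$. This is the first
claim. It also shows that $\psi_R(X)$ and $\psi_{\tau_pR}(X)$ agree outside
$I_p\cup I_{p+1}$.

By part 1, their restrictions to $I_p\cup I_{p+1}$ arise by the same slides
from two standard tableaux of the partition shape $\shape(Z)$. By (T3) these
restrictions have the same $\QQ$-tableau. Since $\psi_{\tau_pR}(X)$ lies in
$\CLR(\la;\tau_pR)$, it has the defining properties of $\tau_p\psi_R(X)$.
\end{proof}

\section{Comparison of the statistics}\label{sec stat}

It remains to prove~\eqref{stat}. For any array $X$, let $F(X)$ be $cc(\nu)$
plus the number of pairs consisting of a letter $\ee$ and a later letter $\so$
in the same word. If $X$ corresponds to $(\nu,J)$, then
$F(X)=cc(\theta(\nu,J))$. By Lemma~\ref{one}, $F$ vanishes when the type has
at most one rectangle.

\begin{lem}\label{first diff}
If $X$ has type $R$ and $A$ is a member of $R$, then $F(X)-F(X/A)=Q_A(X)$.
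\end{lem}

\begin{proof}
For a token at $(n,k)$ put $h=\alpha^{(k)}_n-\alpha^{(k-1)}_n$, computed in the
current array. A right step changes $F$ and $h$ by the same amount. For a step
south, $\nu$ is fixed, and both the number of pairs and $h$ change by
\begin{equation*}
 m_n(\nu^{(k-1)})-m_n(\nu^{(k)}).
\end{equation*}
For a step east, the number of pairs is fixed and $\alpha^{(k)}_n$ drops by
one, so both $cc(\nu)$ and $h$ change by
\begin{equation*}
 \alpha^{(k-1)}_n-2\alpha^{(k)}_n+\alpha^{(k+1)}_n+1.
\end{equation*}
Far to the south $h=0$. Hence the right walk from $(n,k)$ lowers $F$ by the
value of $\alpha^{(k)}_n-\alpha^{(k-1)}_n$ at its start.

A walk from $u$ changes $\alpha^{(k)}_n$ only for $(n,k)\ge u$. When $A$ is
removed, no cell $u$ used before $(n,k)$ satisfies $(n,k)\ge u$. So
$\alpha^{(k)}_n$ and $\alpha^{(k-1)}_n$ still have their values in $X$ when the
walk from $(n,k)$ begins. Thus
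\begin{equation*}
 F(X)-F(X/A)=\sum_{(n,k)\in A}(\alpha^{(k)}_n-\alpha^{(k-1)}_n)=Q_A(X).
 \qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{second diff}
Let $X$ have type $R=(R',A,B)$, of length $L$, and let $T=\psi_R(X)$. Then
\begin{equation*}
 d_{L-1}(T)=F(X)-F(X/A)-F(X/B)+F((X/B)/A).
\end{equation*}
\end{lem}

\begin{proof}
Let $Z$ be the array of type $(A,B)$ from Lemma~\ref{grid}, with configuration
$\nu$ and shape $\rho$. By Lemmas~\ref{first diff} and~\ref{grid} the right side
is $Q_A(X)-Q_A(X/B)=Q_A(Z)$. Also $\PP(T_{L-1})$ has shape $\rho$. Let $\eta$ be
the larger of the widths of $A$ and $B$. By~\eqref{size},
\begin{equation*}
 d_{L-1}(T)=\sum_{i>\eta}\rho^t_i=|\nu^{(\eta)}|.
\end{equation*}
So we must show $Q_A(Z)=|\nu^{(\eta)}|$.

By Lemma~\ref{first diff}, any array $Z$ whose type consists of two rectangles
$A,B$ satisfies
\begin{equation}\label{sym}
 Q_A(Z)=F(Z)=Q_B(Z).
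\end{equation}
The claim is therefore symmetric in $A$ and $B$, and we may assume that $A$ has
width $\eta$. Let $A'$ be a rectangle of width $\eta$ whose height exceeds that
of $A$ and the length of every string. Replacing $A$ by $A'$ lowers no vacancy
number. By Lemma~\ref{dictionary}, $\nu$ is also the configuration of an array
$Z'$ of type $(A',B)$. Applying~\eqref{sym} to $Z$ and to $Z'$ gives
\begin{equation*}
 Q_A(Z)=Q_B(Z)=Q_B(Z')=Q_{A'}(Z')=|\nu^{(\eta)}|. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of~\eqref{stat}]
Let $X=\phib_R(T)$; we may assume $L\ge1$. For $H\subseteq[1,L]$ let $X(H)$ be
obtained from $X$ by removing the $R_j$ with $j\notin H$. By
Theorem~\ref{switch} the order of removal is irrelevant. Let $f_p$ be the
average of $F(X(H))$ over the subsets $H$ of size $p$. Then $f_0=f_1=0$ and
$f_L=F(X)$.

By Theorem~\ref{switch}, $wT=\psi_{wR}(X)$ for every $w\in\mathfrak{S}_L$. Let
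$w$ put the rectangles in the order $i_1,\dots,i_L$, and set
$H=\{i_1,\dots,i_{p-1}\}$. Lemma~\ref{second diff}, applied to
$X(H\cup\{i_p,i_{p+1}\})$, gives
\begin{multline*}
 d_p(wT)=F(X(H\cup\{i_p,i_{p+1}\}))-F(X(H\cup\{i_p\}))\\
 -F(X(H\cup\{i_{p+1}\}))+F(X(H)).
\end{multline*}
The average of this over $w$ is $f_{p+1}-2f_p+f_{p-1}$. By~\eqref{charge},
\begin{equation*}
 c_R(T)=\sum_{p=1}^{L-1}(L-p)(f_{p+1}-2f_p+f_{p-1})
 =f_L-Lf_1+(L-1)f_0=F(X).
\end{equation*}
This completes the proof of Theorem~\ref{main}.
\end{proof}

\appendix
\section{The two labelings of LR tableaux}\label{app}

In~\cite{S} the maps $\tau_p$ and $d_p$ are defined by the conditions of
Section~\ref{sec LR}, but for column-strict tableaux, with $\CW(R_j)$ replaced
by the tableau of shape $R_j$ with constant rows. In~\cite{KSS} the charge is
carried over to $\CLR(\la;R)$ in two stages. One first standardizes, which
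turns the tableau with constant rows into the rowwise standard tableau of
shape $R_j$. Then, in each interval $I_j$, every entry of that tableau is
renamed as the entry of $\CW(R_j)$ in the same cell.

We check that the result is~\eqref{charge}. Both stages act separately on the
letters of each rectangle. So it is enough to show that they preserve
$\QQ(T_p)$, and with it the shape of $\PP(T_p)$. Standardization preserves
recording tableaux, and only the renaming needs an argument.

Let $V$ be a standard tableau of rectangular shape $A$. Order the cells of $A$
in any way such that each row is read from left to right and each column from
bottom to top, and let $W$ be the resulting word of entries of $V$. By Greene's
theorem \cite[Section A1.1]{F}, a word has insertion shape $\kappa$ if its
letters can be arranged in the diagram $\kappa$ so that the rows are increasing
subsequences and the columns are decreasing subsequences. Applied to the
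subwords $W|_{[1,i]}$, this gives $\PP(W)=V$. Applied to the prefixes of $W$, it
shows that $\QQ(W)$ is the chosen numbering of the cells, turned upside down.
Every standard tableau of shape $A$ occurs as $\QQ(W)$ in this way. So these
words are all the words with insertion tableau $V$, and $\QQ(W)$ depends only on
the order of the cells and not on $V$.

Renaming therefore preserves the recording tableau of the subword on $I_j$.
Two permutations have the same recording tableau exactly when they are
connected by dual Knuth moves. Each such move involves only three consecutive
values, so it is still a dual Knuth move in the subword on any interval
containing $I_j$. Hence $\QQ(T_p)$ is preserved.

\begin{thebibliography}{99}

\bibitem{DFK} P.~Di Francesco and R.~Kedem,
\emph{Quantum cluster algebras and fusion products}, arXiv:1109.6261.

\bibitem{F} S.~Fomin,
\emph{Knuth equivalence, jeu de taquin, and the Littlewood--Richardson rule},
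Appendix 1 to Chapter 7 of R.~P.~Stanley, Enumerative Combinatorics, Vol.~2,
Cambridge University Press, 1999.

\bibitem{H} M.~D.~Haiman,
\emph{Dual equivalence with applications, including a conjecture of Proctor},
Discrete Math. \textbf{99} (1992), 79--113.

\bibitem{K} A.~N.~Kirillov,
\emph{Completeness of states of the generalized Heisenberg magnet},
Zap. Nauchn. Sem. LOMI \textbf{134} (1984), 169--189.

\bibitem{KR} A.~N.~Kirillov and N.~Yu.~Reshetikhin,
\emph{The Bethe Ansatz and the combinatorics of Young tableaux},
J. Soviet Math. \textbf{41} (1988), 925--955.

\bibitem{KSS} A.~N.~Kirillov, A.~Schilling and M.~Shimozono,
\emph{A bijection between Littlewood--Richardson tableaux and rigged
configurations}, Selecta Math. (N.S.) \textbf{8} (2002), 67--135;
arXiv:math/9901037. Numbers refer to the arXiv version.

\bibitem{KS} A.~N.~Kirillov and M.~Shimozono,
\emph{A generalization of the Kostka--Foulkes polynomials},
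J. Algebraic Combin. \textbf{15} (2002), 27--69.

\bibitem{LP} A.~Lauda and G.~Panova,
\emph{Two-row Kronecker coefficients via Gaussian forests}, arXiv:2612.11653.

\bibitem{N} K.~Naoi,
\emph{Fusion products of Kirillov--Reshetikhin modules and the $X=M$
conjecture}, arXiv:1109.2450.

\bibitem{Sa} R.~Sakamoto,
\emph{Kirillov--Schilling--Shimozono bijection as energy functions of
crystals}, arXiv:0711.4185.

\bibitem{SW} A.~Schilling and S.~O.~Warnaar,
\emph{Inhomogeneous lattice paths, generalized Kostka polynomials and
$A_{n-1}$ supernomials}, Comm. Math. Phys. \textbf{202} (1999), 359--401;
arXiv:math/9802111.

\bibitem{S} M.~Shimozono,
\emph{A cyclage poset structure for Littlewood--Richardson tableaux},
European J. Combin. \textbf{22} (2001), 365--393; arXiv:math/9804037.

\end{thebibliography}

\end{document}
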